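\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}[1]{\left<#1\right>}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Absorption, entropy, and weighted pseudolocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Streets' weighted pseudolocality theorem for Ricci flow, assuming complete time slices and no curvature bound. We show that a convex function of Perelman's entropy density is almost monotone along a conjugate heat equation with absorption, and apply this to an explicit Gaussian. The argument needs no heat kernel, Harnack estimate, entropy minimizer, or compactness theorem for flows.
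\end{abstract}


\maketitle

\section{Introduction}

Perelman's pseudolocality theorem \cite{Perelman} says that a region which is almost Euclidean, as measured by scalar curvature and isoperimetry, cannot quickly develop large curvature under Ricci flow. Streets \cite{Streets} showed that both measurements may be taken with respect to a weighted volume form. Behind these results lie two facts: curvature causes a deficit in entropy, and a deficit persists backwards in time. In this paper we prove a quantitative, local form of each fact by direct calculation, and deduce the weighted theorem.

\subsection{Weighted pseudolocality}

Fix a dimension $n\geq2$. For a smooth function $\phi$ on $(M^n,g)$ put
\[
R^\phi=R+2\Delta\phi-|\N\phi|^2.
\]
For $U\subset M$ open, let $I_n^\phi(U)$ be the largest constant $I$ such that
\[
\Big(\int_{\partial\Omega}e^{-\phi}dA\Big)^n\geq I\Big(\int_\Omega e^{-\phi}dV\Big)^{n-1}
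\]
for all compact domains $\Omega\subset U$ with $C^1$ boundary. The Euclidean value is $c_n=n^n\omega_n$. The following is \cite[Theorem 1.7]{Streets}.

\begin{thm}\label{t:main} (cf. Theorem \ref{t:main2})
Given $\alpha>0$ one can find $\delta,\epsilon>0$, depending only on $n$ and $\alpha$, for which the following holds. Let $(M^n,g_t)$, $0\leq t\leq(\epsilon r_0)^2$, be a smooth Ricci flow with complete time slices, and let $U=B_0(p_0,r_0)$. Assume that a smooth function $\phi$ satisfies, with respect to $g_0$,
\begin{equation}\label{f:hyp}
R^\phi\geq-r_0^{-2}\ \text{ on }U,\qquad \phi\geq-\delta\ \text{ on }U,\qquad I_n^\phi(U)\geq(1-\delta)c_n.
\end{equation}
Then at all points with $0<t\leq(\epsilon r_0)^2$ and $d_t(p,p_0)\leq\epsilon r_0$,
\[
|\Rm|(p,t)<\alpha t^{-1}+(\epsilon r_0)^{-2}.
\]
\end{thm}

The proof in \cite{Streets} follows \cite{Perelman,KL}. It combines a blowup argument with the Harnack estimate for the conjugate heat kernel, which was established for noncompact flows of bounded curvature in \cite{CTY}. Wang \cite{WangA,WangB} recast pseudolocality in terms of local entropy, using a Harnack estimate for evolving minimizers. The proofs of Chan--Ma--Zhang \cite{CMZ} and He--Yan \cite{HY} go instead through the Nash entropy and the heat kernel theory of \cite{Bamler}. These works also require bounded curvature.

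That requirement was recently removed by Huang and Peng \cite{HP1,HP2}. Theorem \ref{t:main} as stated follows from \cite[Theorem 1.1]{HP2} and Proposition \ref{p:initial} below, so our contribution is the proof. Huang and Peng use Chen's scalar curvature bound \cite{Chen} and a heat flow of vector fields to show that the energy and entropy are finite and obey the expected evolution laws. They then derive weighted versions of these laws, extend Wang's Harnack estimate, and conclude by noncollapsing, compactness and entropy rigidity. We replace all of these steps by Propositions \ref{p:monotone} and \ref{p:gap}.

\subsection{A modified entropy}

Let $W$ be Perelman's entropy density associated to a probability density $u$ and a scale $\tau$. The integral $\int Wu\,dV$ is hard to localize, since a tiny amount of mass may carry a very negative amount of entropy. The Harnack estimate is the usual remedy. We instead consider
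\[
\EE(u,\tau)=\int G(W)u\,dV,
\]
where $G$ is increasing, convex, and \emph{bounded below}. We evolve $u$ on a compact domain by $\square^*u=-Vu$, where the potential $V$ absorbs the mass before it leaves a given ball. Convexity of $G$ controls the derivatives of $V$, and the lower bound for $G$ controls the entropy of the absorbed mass. The outcome is an estimate of the form
\[
\EE_{g_T}(u,\tau)\geq-\kappa-O(\tau+T)
\]
whenever the initial entropy of the ball is at least $-\kappa$ (cf. Proposition \ref{p:monotone}).

On the other hand, at a point where $|\Rm|=r^{-2}$ and the nearby curvature is controlled at scale $r$, an explicit Gaussian has $\EE\leq-\beta$ for a definite $\beta>0$ (cf. Proposition \ref{p:gap}). We build it in the tangent space and push it forward, so no injectivity radius bound is needed. The two estimates are incompatible at a first point of large curvature.

\begin{rmk}
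The expansion of the entropy of a Gaussian in \S\ref{s:gap} is due to Cheng \cite{Cheng}, whose resulting rigidity theorem is applied to blowup limits in \cite{HP1}. We rederive the expansion with a uniform remainder. The cutoff function and the selection of a point of large curvature are adapted from \cite[\S10]{Perelman}, and the absorption of cutoff errors into a square is the device of Li--Yau \cite{LY}. Proposition \ref{p:initial} is the classical symmetrization argument \cite{PS}, carried out with weights as in \cite[\S4]{Streets}. Killing by a potential is a familiar tool for linear equations, but we have not seen it combined with a convex function of $W$.
\end{rmk}

\section{Entropy monotonicity with absorption}

In this section we define the modified entropy and compute its evolution in the presence of a potential. We then derive the local monotonicity formula. We write $\square=\partial_t-\Delta$, $\square^*=-\partial_t-\Delta+R$, and $a_\tau=n+\frac n2\log(4\pi\tau)$.

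\subsection{The modified entropy}

\begin{defn}
Let $u\geq0$ be smooth and $\tau>0$. On $\{u>0\}$ write $u=(4\pi\tau)^{-n/2}e^{-f}$, and define the \emph{entropy density} $W=W(u)=\tau R^f+f-n$. Equivalently,
\begin{equation}\label{f:W}
Wu=\tau\left(-2\Delta u+u^{-1}|\N u|^2+Ru\right)-u\log u-a_\tau u.
\end{equation}
For $w\in C_c^\infty(M)$ set
\[
\WW(w,\tau)=\int_M\left[\tau\left(4|\N w|^2+Rw^2\right)-w^2\log w^2-a_\tau w^2\right]dV=\int_{\{w\neq0\}}W(w^2)\,w^2\,dV.
\]
As in \cite{WangA}, the \emph{local entropy} $\mu(U,g,\tau)$ is the infimum of $\WW(w,\tau)$ over $w\in C_c^\infty(U)$ with $\int w^2dV=1$.
\end{defn}

\begin{defn}
For $K\geq1$ let $G(x)=x+\sqrt{K^2+x^2}-K$. The \emph{modified entropy} of a smooth compactly supported $u\geq0$ is
\[
\EE_K(u,\tau)=\int_{\{u>0\}}G(W(u))\,u\,dV\in(-\infty,\infty].
\]
\end{defn}

We will use the elementary bounds
\begin{equation}\label{f:G}
\begin{gathered}
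x\leq G(x)\leq x+\frac{x^2}{2K},\qquad -K\leq G(x)\leq2x_+,\\
0<G'<2,\qquad G'\geq1\ \text{ on }[0,\infty),\qquad 0<G''\leq1.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:subadd}
Let $u=\sum u_i$ be a finite sum of smooth nonnegative functions. Wherever $u>0$,
\[
G(W(u))\,u\leq\sum_{u_i>0}G(W(u_i))\,u_i.
\]
\end{lemma}

\begin{proof}
At a zero of $u_i$ we have $\N u_i=0$ and $\Delta u_i\geq0$. Summing over the other indices, we have $u^{-1}|\N u|^2\leq\sum u_i^{-1}|\N u_i|^2$ and $-u\log u\leq-\sum u_i\log u_i$. Hence \eqref{f:W} gives $W(u)\leq\sum(u_i/u)W(u_i)$. The claim follows since $G$ is increasing and convex.
\end{proof}

\subsection{Evolution of the density}

\begin{lemma}\label{l:evolution}
Along a Ricci flow, suppose that $u>0$ solves $\square^*u=-Vu$ with $V\geq0$ smooth, and that $d\tau/dt=-1$. Put $S=\Rc+\N^2f-\frac1{2\tau}g$. With $G$ and $G'$ evaluated at $W$,
\[
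\square^*(Gu)\leq\left(-2\tau G'|S|^2+(K+2)V+\tau^2|\N V|^2\right)u+2\tau\divg(G'u\N V).
\]
\end{lemma}

\begin{proof}
Let $L=-\partial_t-\Delta+2\IP{\N f,\N\,\cdot\,}$, so that $\square^*(Fu)=(LF-VF)u$ for any function $F$. The equation for $u$ reads
\[
\partial_tf=-\Delta f+|\N f|^2-R+\frac n{2\tau}-V.
\]
For $V=0$, Perelman's identity \cite[Proposition 9.1]{Perelman} states that $LW=-2\tau|S|^2$. This is a pointwise calculation, in which the equation is used only to substitute for $\partial_tf$. The additional term $-V$ in $\partial_tf$ changes $\partial_tW$ by $-2\tau(\Delta V-\IP{\N f,\N V})-V$. So in general
\[
LW=-2\tau|S|^2+2\tau u^{-1}\divg(u\N V)+V.
\]
Since $LG=G'LW-G''|\N W|^2$, we obtain
\begin{align*}
\square^*(Gu)=&\ \left(-2\tau G'|S|^2+(G'-G)V\right)u+2\tau\divg(G'u\N V)\\
&\ -G''\left(|\N W|^2+2\tau\IP{\N W,\N V}\right)u.
\end{align*}
By \eqref{f:G} we have $G'-G\leq K+2$, and the second line is at most $\tau^2|\N V|^2u$.
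\end{proof}

\subsection{Local monotonicity}

Let $(M,g_t)$, $t\in[0,T]$, be a smooth Ricci flow on a connected manifold.

\begin{defn}
Let $\Lambda>0$. A \emph{$\Lambda$-cutoff} is a continuous compactly supported function $h:M\times[0,T]\to[0,1]$, locally Lipschitz for $t>0$, with $|\N h|^2\leq\Lambda$ and $\square h\leq\Lambda$. The last condition means that for almost every $t$ and all compactly supported Lipschitz $\xi\geq0$,
\begin{equation}\label{f:weak}
\int_M\left(\xi\,\partial_th+\IP{\N h,\N\xi}\right)dV\leq\Lambda\int_M\xi\,dV.
\end{equation}
\end{defn}

\begin{prop}\label{p:monotone}
Let $h$ be a $\Lambda$-cutoff, and let $U\subset M$ be an open set containing the time zero slice of $\supp h$. Let $\bar u\geq0$ be smooth, with unit mass for $g_T$ and support in $\{h(\cdot,T)=1\}$. Let $\bar\tau>0$, and suppose that $\tau_0=\bar\tau+T$ satisfies $\Lambda\tau_0\leq1$ and $\mu(U,g_0,\tau_0)\geq-\kappa$, where $\kappa\geq0$. Then for all $K\geq1$, with respect to $g_T$,
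\[
\EE_K(\bar u,\bar\tau)\geq-\kappa-CK\Lambda\tau_0,
\]
where $C$ is a universal constant.
\end{prop}

\begin{proof}
Choose a smooth compactly supported $\eta:M\times[0,T]\to[0,1]$ which equals $1$ near $\supp h$, with $\eta(\cdot,0)\in C_c^\infty(U)$. Put $\chi=\eta^4$. The derivatives of $\chi$ vanish outside the compact set
\[
A=\supp\chi\cap\{h=0\}.
\]
Choose a connected precompact smooth domain $D$, with $D=M$ if $M$ is closed, and a nonnegative $b\in C_c^\infty(D)$ which is positive on the projection of $\supp\chi$ to $M$.

The construction depends on a small parameter $\lambda\in(0,1)$, which will tend to zero. Constants $C$ are universal. Constants $C_*$ may depend on the flow and on all the data above, but not on $\lambda$.

\emph{Step 1: The absorbed solution.} Let $\rho=h+\lambda$, so that $\lambda\leq\rho\leq2$. By mollification choose a smooth $\sigma$ with $|\sigma-\rho|\leq\lambda/2$ and $|\N\sigma|^2\leq2\Lambda$. Then $V=120\Lambda\sigma^{-2}$ satisfies
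\begin{equation}\label{f:V}
30\Lambda\rho^{-2}\leq V\leq C\Lambda\rho^{-2},\qquad|\N V|^2\leq C\Lambda^3\rho^{-6}.
\end{equation}
Let $\tau=\tau_0-t$, and solve the linear problem
\[
\square^*u=-Vu\ \text{ on }D\times[0,T],\qquad u|_{\partial D}=0,\qquad u(\cdot,T)=\bar u+\lambda^5b.
\]
The solution is smooth on $\bar D\times[0,T]$ and nonnegative. It is positive on $\supp\chi$, by the strong maximum principle and the choice of $b$. We extend it by zero outside $D$.

The outward normal derivative of $u$ on $\partial D$ is nonpositive. Using this, then \eqref{f:weak} with $\xi=4\rho^{-5}u$, and finally \eqref{f:V}, we find for almost every $t$ that
\begin{align*}
\frac d{dt}\int\rho^{-4}u\,dV&\geq\int\left(u\,\partial_t\rho^{-4}+\IP{\N\rho^{-4},\N u}+V\rho^{-4}u\right)dV\\
&\geq\int\left(-4\Lambda\rho^{-5}-20\rho^{-6}|\N h|^2+V\rho^{-4}\right)u\,dV\geq\Lambda\int\rho^{-6}u\,dV.
\end{align*}
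At time $T$ we have $\rho\geq1$ on $\supp\bar u$. Hence for all $t\in[0,T]$ and small $\lambda$,
\begin{equation}\label{f:moment}
\int\rho^{-4}u\,dV_{g_t}+\Lambda\int_t^T\!\!\int\rho^{-6}u\,dV\,dt'\leq1+C_*\lambda\leq2.
\end{equation}
Together with \eqref{f:V} and $\rho^{-2}\leq4\rho^{-4}$, this gives
\begin{equation}\label{f:error}
\int_0^T\!\!\int\left((K+2)V+\tau^2|\N V|^2\right)u\,dV\,dt\leq CK\Lambda T+C\Lambda^2\tau_0^2\leq CK\Lambda\tau_0.
\end{equation}
Since $\rho=\lambda$ on $A$, it also gives $\iint_Au\,dV\,dt\leq C_*\lambda^6$.

\emph{Step 2: Monotonicity.} By Lemma \ref{l:evolution} and integration by parts,
\begin{align*}
-\frac d{dt}\int\chi Gu\,dV&=\int\left(\chi\,\square^*(Gu)-Gu\,\square\chi\right)dV\\
&\leq\int\left((K+2)V+\tau^2|\N V|^2\right)u\,dV+\int Yu\,dV,
\end{align*}
where
\[
Y=|G|\,|\square\chi|-2\tau\chi G'|S|^2+4\tau|\N\chi||\N V|.
\]
Outside $A$ we have $Y\leq0$. On $A$ we have $|\square\chi|\leq C_*\eta^2$, $|\N V|\leq C_*\lambda^{-3}$ and $|G|\leq K+2W_+$. Moreover
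\[
W=2\tau\tr S-\tau R-\tau|\N f|^2+f\leq C_*(1+|S|)+f_+.
\]
Where $W>0$ we have $G'\geq1$, so that $C_*\eta^2|S|-2\tau\chi G'|S|^2$ is bounded above by another constant $C_*$. Where $W\leq0$ we have $|G|\leq K$. In both cases $Y\leq C_*(\lambda^{-3}+f_+)$ on $A$. Since $f_+u\leq2e^{f/2}u\leq C_*\sqrt u$, the Cauchy--Schwarz inequality yields
\[
\int_0^T\!\!\int Yu\,dV\,dt\leq C_*\iint_A\left(\lambda^{-3}u+\sqrt u\right)dV\,dt\leq C_*\lambda^3.
\]
Integrating in time and using $W\leq G$ and \eqref{f:error}, we arrive at
\begin{equation}\label{f:mono}
\int\chi Wu\,dV_{g_0}\leq\int\chi Gu\,dV_{g_T}+CK\Lambda\tau_0+C_*\lambda^3.
\end{equation}

\emph{Step 3: The endpoints.} At time $T$, the function $W(b)$ is bounded on $\supp\chi$, and $\chi=1$ on $\supp\bar u$. So by Lemma \ref{l:subadd}, as $\lambda\to0$,
\[
\int\chi Gu\,dV_{g_T}\leq\EE_K(\bar u,\bar\tau)+\lambda^5\int\chi\,G\big(W(b)-5\log\lambda\big)\,b\,dV_{g_T}=\EE_K(\bar u,\bar\tau)+o(1).
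\]
At time $0$ let $w=\eta^2\sqrt u\in C_c^\infty(U)$. Integrating by parts in \eqref{f:W} gives
\[
\WW(w,\tau_0)=\int\chi Wu\,dV_{g_0}+\int\left(16\tau_0\eta^2|\N\eta|^2-\chi\log\chi\right)u\,dV_{g_0}.
\]
The last integrand vanishes outside $A$, so its integral is at most $C_*\lambda^4$ by \eqref{f:moment}. Also by \eqref{f:moment}, the mass $m=\int w^2dV_{g_0}$ is at most $(1+\lambda)^4(1+C_*\lambda)$. Normalizing $w$ and applying the hypothesis on $\mu$, we get
\[
\WW(w,\tau_0)\geq-\kappa m-m\log m\geq-\kappa-o(1).
\]
Insert these estimates in \eqref{f:mono} and let $\lambda\to0$.
\end{proof}

\section{Curvature and entropy deficit}\label{s:gap}

In this section we construct a density of negative modified entropy near a point of nonzero curvature. No flow is involved. Our convention is $|\Rm|^2=R_{ijkl}R^{ijkl}$.

We recall two facts about normal coordinates at a point $p$. First, bounds for $\Rm$ and its covariant derivatives near $p$ give a ball of definite radius in $T_pM$ on which $\exp_p$ is a local diffeomorphism. On this ball $\exp_p^*g$ is uniformly equivalent to the Euclidean metric, and its coordinate derivatives are controlled (cf. \cite[\S4]{Hamilton}). Second, $q=\log\sqrt{\det\exp_p^*g}$ has the Taylor expansion $q=q_2+q_3+q_4+O(|x|^5)$, where $q_k$ is homogeneous of degree $k$ and
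\begin{equation}\label{f:taylor}
q_2=-\tfrac16R_{ij}x^ix^j,\qquad q_4=-\left(\tfrac1{40}\N_k\N_lR_{ij}+\tfrac1{180}R_{aijb}R_{aklb}\right)x^ix^jx^kx^l.
\end{equation}
This is the logarithm of the expansion in \cite[Lemma 5.5]{LP}.

\begin{prop}\label{p:gap}
Given $n$ and constants $A_0,A_1,\dots$, there are $\beta,\tau_*\in(0,1]$ and $K\geq1$ with the following property. Suppose that $(M^n,g)$ is complete, that $|\Rm|(p)=r^{-2}$, and that $|\N^k\Rm|\leq A_kr^{-2-k}$ on $B(p,r/16)$ for all $k\geq0$. Then there is a nonnegative $\bar u\in C_c^\infty(B(p,r/16))$ of unit mass with
\[
\EE_K(\bar u,\tau_*r^2)\leq-\beta.
\]
\end{prop}

\begin{proof}
By scaling take $r=1$. All constants below depend only on $n$ and the $A_k$. We work with the metric $\exp_p^*g$ on a ball $\{|x|<s\}\subset T_pM$ as above, with $s<1/16$. Fix a smooth $\zeta$ with values in $[0,1]$, compactly supported in this ball and equal to $1$ for $|x|\leq s/2$. For small $\tau$ put
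\[
\gamma=(4\pi\tau)^{-\frac n2}e^{-\frac{|x|^2}{4\tau}},\qquad\E[F]=\int F\zeta^2\gamma\,dx,\qquad Z=\E[e^{-q}],\qquad w=Z^{-\frac12}\zeta e^{-q}\sqrt\gamma.
\]
Since $dV=e^qdx$, we have $\int w^2dV=1$. The region $|x|\geq s/2$ contributes an exponentially small amount to each integral below. In particular $\E$ may be computed on polynomials as a Gaussian expectation with covariance $2\tau\delta_{ij}$, and $\E[|x|^k]=O(\tau^{k/2})$.

Where $\zeta=1$, the function $f$ associated to $w^2$ is $|x|^2/4\tau+2q+\log Z$. Write $Xq=x^i\partial_iq$. By the Gauss lemma,
\[
\tau(R+|\N f|^2)+f-n=\tau R+\frac{|x|^2}{2\tau}-n+2Xq+2q+4\tau|\N q|^2+\log Z.
\]
The Euclidean divergence of $xe^{-q}\gamma$ is $(n-|x|^2/2\tau-Xq)e^{-q}\gamma$. So under the integral we may replace $|x|^2/2\tau-n$ by $-Xq$, which gives
\[
\WW(w,\tau)=Z^{-1}\E[e^{-q}P]+\log Z+O(\tau^3),\qquad P=\tau R+Xq+2q+4\tau|\N q|^2.
\]
Now $P=\tau R(p)+4q_2+O(|x|^3+\tau|x|)$. Expanding the exponential, with $\Var F=\E[F^2]-\E[F]^2$,
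\begin{align*}
Z^{-1}\E[e^{-q}P]&=\E[P]-4\Var q_2+O(\tau^{5/2}),\\
\log Z&=-\E[q]+\tfrac12\Var q_2+O(\tau^{5/2}).
\end{align*}
Since $q_3$ is odd, it follows that
\begin{equation}\label{f:expansion}
\WW(w,\tau)=\tau\E[R]+3\E[q_2]+5\E[q_4]+4\tau\E\big[|\partial q_2|^2\big]-\tfrac72\Var q_2+O(\tau^{5/2}).
\end{equation}
The fourth Gaussian moments are $4\tau^2(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, and the Bianchi identities give $\N_i\N_jR_{ij}=\frac12\Delta R$ and $R_{aijb}R_{ajib}=\frac12|\Rm|^2$. Thus by \eqref{f:taylor}, with curvatures evaluated at $p$ and up to errors $O(\tau^{5/2})$,
\begin{gather*}
\tau\E[R]=\tau R+\tau^2\Delta R,\qquad3\E[q_2]=-\tau R,\qquad\tau\E\big[|\partial q_2|^2\big]=\Var q_2=\tfrac29\tau^2|\Rc|^2,\\
5\E[q_4]=-\tau^2\left(\Delta R+\tfrac19|\Rc|^2+\tfrac16|\Rm|^2\right).
\end{gather*}
All terms of \eqref{f:expansion} except one cancel, leaving
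\[
\WW(w,\tau)=-\tfrac16\tau^2|\Rm|^2(p)+O(\tau^{5/2}).
\]
Fix $\tau=\tau_*\leq1$ so small that this is at most $-2\beta$, where $\beta=\tau_*^2/24$.

With $\tau$ fixed, $w$ is bounded in $C^2$. Hence so is, in $C^0$, the function
\[
wW(w^2)=\tau(-4\Delta w+Rw)-w\log w^2-a_\tau w,
\]
and therefore $\int W(w^2)^2w^2dV\leq C_1$. For $K=\max\{1,C_1/2\beta\}$, \eqref{f:G} gives
\[
\EE_K(w^2,\tau_*)\leq\WW(w,\tau_*)+\frac{C_1}{2K}\leq-\beta.
\]
Finally define $\bar u(y)=\sum_{\exp_p(x)=y}w^2(x)$. Since $\exp_p$ is a local isometry near the compact support of $w$, this is locally a finite sum of smooth nonnegative functions. It has unit mass and compact support in $B(p,1/16)$. Lemma \ref{l:subadd} and the change of variables formula give $\EE_K(\bar u,\tau_*)\leq\EE_K(w^2,\tau_*)\leq-\beta$.
\end{proof}

\section{Weighted isoperimetry and pseudolocality}

In this section we convert the hypotheses \eqref{f:hyp} into a lower bound for the initial entropy, and then prove the theorem.

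\subsection{The initial entropy}

We use the Euclidean logarithmic Sobolev inequality \cite{Gross}: for $\tau>0$ and compactly supported Lipschitz $\psi$ on $\mathbb R^n$ with $\int\psi^2dx=1$,
\begin{equation}\label{f:gross}
\int_{\mathbb R^n}\left(4\tau|\N\psi|^2-\psi^2\log\psi^2\right)dx\geq a_\tau.
\end{equation}

\begin{prop}\label{p:initial}
If $I_n^\phi(U)\geq\iota^nc_n$ with $\iota>0$, then for all $\tau>0$,
\[
\mu(U,g,\tau)\geq n\log\iota+\inf_U\left(\tau R^\phi+\phi\right).
\]
\end{prop}

\begin{proof}
Given $w\in C_c^\infty(U)$ with $\int w^2dV=1$, put $\psi=we^{\phi/2}$ and $dm=e^{-\phi}dV$. Then $\int\psi^2dm=1$, and integration by parts gives
\begin{equation}\label{f:weighted}
\WW(w,\tau)=\int\left(4\tau|\N\psi|^2-\psi^2\log\psi^2\right)dm-a_\tau+\int\left(\tau R^\phi+\phi\right)\psi^2dm.
\end{equation}
For $0<s<\max|\psi|$ define $r(s)$ by $\omega_nr(s)^n=m(\{|\psi|>s\})$. Let $\psi^*\geq0$ be the radial function on $\mathbb R^n$ whose superlevel set $\{\psi^*>s\}$ is the ball of radius $r(s)$. It has the same distribution as $|\psi|$.

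Almost every $s$ is a regular value of $|\psi|$. For such $s$ let $\Gamma=\{|\psi|=s\}$ and $N=n\omega_nr(s)^{n-1}$. The coarea formula and the isoperimetric inequality give
\[
\int_\Gamma|\N\psi|^{-1}e^{-\phi}dA=N|r'(s)|,\qquad\int_\Gamma e^{-\phi}dA\geq\iota N.
\]
(If the superlevel set is disconnected, add the inequalities for its components.) In particular $|r'|\geq\iota/\max|\N\psi|$ almost everywhere. As $r$ is monotone, $\psi^*$ is Lipschitz. By the Cauchy--Schwarz inequality,
\[
\int_\Gamma|\N\psi|e^{-\phi}dA\geq\frac{\iota^2N}{|r'(s)|}=\iota^2\int_{\{\psi^*=s\}}|\N\psi^*|\,dA.
\]
Integrating in $s$ yields $\int|\N\psi|^2dm\geq\iota^2\int|\N\psi^*|^2dx$. Applying \eqref{f:gross} to $\psi^*$ at scale $\iota^2\tau$, we see that the first integral in \eqref{f:weighted} is at least $a_{\iota^2\tau}=a_\tau+n\log\iota$.
\end{proof}

\subsection{The curvature estimate}

Let $(M,g_t)$ be a smooth Ricci flow on a compact time interval, with $M$ connected and complete time slices. Write $d_t(p)=d_t(p,p_0)$. For each time $t_1$ the closed ball $\bar B_{t_1}(p_0,3)$ is compact, and on it $e^{-c|t-t_1|}g_{t_1}\leq g_t\leq e^{c|t-t_1|}g_{t_1}$ for some $c$. So for $t$ near $t_1$, every curve from $p_0$ of $g_t$-length at most $2$ stays in this ball. It follows that $\{(p,t):d_t(p)\leq1\}$ is compact and that $d$ is Lipschitz on it.

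We need Perelman's distance estimates \cite[Lemma 8.3]{Perelman}, which come from the second variation formula along a minimizing geodesic. Suppose that $\Rc\leq(n-1)s^{-2}$ on $B_t(p_0,s)$.
\begin{enumerate}
\item[(D1)] Outside this ball, $\square d\geq-2n/s$.
\item[(D2)] If the same Ricci bound holds on $B_t(p,s)$, then $\partial_td_t(p)\geq-4n/s$ whenever this derivative exists.
\end{enumerate}
The inequality (D1) holds classically off the cut locus, which is a null set. It also holds in the weak sense of \eqref{f:weak}, because the singular part of $\Delta d_t$ is nonpositive.

\begin{thm}\label{t:main2} (cf. Theorem \ref{t:main})
For $0<\alpha\leq\frac12$ there are $\delta>0$ and $0<\epsilon\leq\frac1{100n}$, depending only on $n$ and $\alpha$, such that under the hypotheses of Theorem \ref{t:main} with $r_0=1$,
\begin{equation}\label{f:claim}
|\Rm|(p,t)<\frac\alpha t+\Big(\frac18-d_t(p)\Big)^{-2}\qquad\text{for }0<t\leq\epsilon^2,\quad d_t(p)<\frac18.
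\end{equation}
\end{thm}

This implies Theorem \ref{t:main}. Indeed, we may rescale, decrease $\alpha$, and pass to the component of $p_0$. For $d_t(p)\leq\epsilon$ the last term of \eqref{f:claim} is at most $256\leq\epsilon^{-2}$.

\begin{proof}
Let $\delta\leq\frac12$ and $\epsilon\leq\frac1{100n}$, and suppose that \eqref{f:claim} fails. Its right side blows up as $t\to0$ or $d_t(p)\to\frac18$, while $|\Rm|$ is bounded on the compact set $\{d\leq1\}$. So there is a first time $T>0$ at which equality holds at some point $\bar p$, and the nonstrict inequality holds for $t\leq T$. Define $r$ by $r^{-2}=|\Rm|(\bar p,T)$. Then
\begin{equation}\label{f:r}
r\leq\tfrac18-d_T(\bar p),\qquad\alpha r^2\leq T.
\end{equation}

\emph{Step 1: A deficit at time $T$.} By the choice of $T$ and \eqref{f:r},
\[
|\Rm|(p,t)\leq\frac{2\alpha}T+4\Big(\frac18-d_T(\bar p)\Big)^{-2}\leq4r^{-2}\qquad\text{if }\ \frac T2\leq t\leq T,\quad d_t(p)\leq d_T(\bar p)+\frac r2.
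\]
Put $\theta=\alpha/100n$, so that $\theta r^2\leq T/2$. Follow a point $p\in B_T(\bar p,r/8)$ backwards over $[T-\theta r^2,T]$. As long as $d_t(p)\leq d_T(\bar p)+r/4$, the bound above allows us to use (D2) with $s=r/4$. So $d_t(p)$ increases by at most $16n\theta r<r/8$, and by continuity it never reaches $d_T(\bar p)+r/4$. Hence
\[
|\Rm|\leq4r^{-2}\quad\text{on }B_T(\bar p,r/8)\times[T-\theta r^2,T].
\]
By Shi's local derivative estimates \cite{Shi} (cf. \cite[Appendix D]{KL}), such a bound implies $|\N^k\Rm|\leq A_kr^{-2-k}$ on $B_T(\bar p,r/16)$ at time $T$, with $A_k=A_k(n,\theta)$. Proposition \ref{p:gap} now supplies constants $\beta,\tau_*,K$, depending only on $n$ and $\alpha$, and a unit mass density $\bar u$ with
\[
\supp\bar u\subset B_T(\bar p,r/16)\subset B_T(p_0,1/8),\qquad\EE_K(\bar u,\tau_*r^2)\leq-\beta.
\]

\emph{Step 2: The cutoff.} For $0<t\leq T$ we have $|\Rm|\leq\alpha/t+256\leq1/t$ on $B_t(p_0,\sqrt t)$. By (D1), $\square(d+4n\sqrt t)\geq0$ outside this ball. Fix a smooth nonincreasing function $\vartheta$, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, and set
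\[
h(p,t)=\vartheta\big(d_t(p)+4n\sqrt t\big).
\]
Then $h=1$ where $d\leq\frac18$, and in particular on $B_t(p_0,\sqrt t)$ and on $\supp\bar u\times\{T\}$. Everywhere we have $|\N h|\leq\sup|\vartheta'|$ and $\square h\leq\sup|\vartheta''|$. Thus $h$ is a $\Lambda$-cutoff for a universal $\Lambda$, supported in $\{d\leq\frac12\}$.

\emph{Step 3: Conclusion.} By \eqref{f:r}, $\tau_0=\tau_*r^2+T\leq2\epsilon^2/\alpha$, so $\Lambda\tau_0\leq1$ for small $\epsilon$. Proposition \ref{p:initial} and \eqref{f:hyp} give
\[
\mu(U,g_0,\tau_0)\geq\log(1-\delta)-\delta-\tau_0\geq-3\delta-\tau_0.
\]
Applying Proposition \ref{p:monotone} to $\bar u$, we conclude that
\[
\beta\leq3\delta+(1+CK\Lambda)\frac{2\epsilon^2}\alpha.
\]
This is impossible if $\delta=\beta/6$ and $\epsilon$ is small in terms of $n$ and $\alpha$.
\end{proof}

\begin{rmk}
The geometry outside the support of $h$ enters only through the constants $C_*$ in the proof of Proposition \ref{p:monotone}, and these are multiplied by positive powers of $\lambda$. This is why no global curvature bound is needed.
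\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bamler} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{CMZ} P.-Y. Chan, Z. Ma, Y. Zhang, \emph{A local Sobolev inequality on Ricci flow and its applications}, arXiv:2111.05517.

\bibitem{CTY} A. Chau, L.-F. Tam, C. Yu, \emph{Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011), 55--85.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{Cheng} L. Cheng, \emph{The power series expansions of logarithmic Sobolev, $\mathcal W$-functionals and scalar curvature rigidity}, arXiv:2409.06117.

\bibitem{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{Hamilton} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

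\bibitem{HY} W. He, L. Yan, \emph{Pseudolocality of $G_2$-Laplacian flow}, arXiv:2610.38408.

\bibitem{HP1} S. Huang, Z. Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.

\bibitem{HP2} S. Huang, Z. Peng, \emph{Local entropy and pseudolocality for complete Ricci flows}, arXiv:2612.05623.

\bibitem{KL} B. Kleiner, J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2855.

\bibitem{LP} J. Lee, T. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{PS} G. P\'olya, G. Szeg\H{o}, \emph{Isoperimetric inequalities in mathematical physics}, Princeton University Press, 1951.

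\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{Streets} J. Streets, \emph{Scalar curvature, entropy, and generalized Ricci flow}, arXiv:2207.13197.

\bibitem{WangA} B. Wang, \emph{The local entropy along Ricci flow, Part A: the no-local-collapsing theorems}, Camb. J. Math. 6 (2018), 267--346.

\bibitem{WangB} B. Wang, \emph{The local entropy along Ricci flow, Part B: the pseudo-locality theorems}, arXiv:2010.09981.

\end{thebibliography}

\end{document}
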